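\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The running time of the cycle process]{A short proof of the maximum
running time of cycle bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each step of the $C_k$-bootstrap percolation process, the two ends of every
path of length $k-1$ become adjacent. Fabian, Morris and Szab\'o found the exact
maximum number of steps that this process can take on $n$ vertices, for every
$k\geq 3$ and all large $n$. We give a short proof of their theorem. The main
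point is that all of the arithmetic in the answer comes from the first step of
the process. In the graph obtained after this step, the lower bounds are
estimates on the lengths of walks, and the upper bounds come from two explicit
paths.
\end{abstract}

\maketitle

\section{Introduction}
Let $H$ and $G$ be graphs. The \emph{$H$-bootstrap percolation process}, or
\emph{$H$-process}, on $G$ is the sequence $G=G_0\subseteq G_1\subseteq\cdots$ of
graphs on $V(G)$ in which $G_{i+1}$ consists of $G_i$ and all pairs whose
addition to $G_i$ creates a new copy of $H$. It goes back to the work of
Bollob\'as \cite{Bol} on weak saturation, and it received its name from Balogh,
Bollob\'as and Morris \cite{BBM}, who studied it for random $G$.

\subsection{The running time of bootstrap processes}
Write $\tau_H(G)$ for the least $t$ with $G_t=G_{t+1}$, and $M_H(n)$ for the
largest value of $\tau_H(G)$ among graphs on $n$ vertices. The problem of finding
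$M_H(n)$, due to Bollob\'as, was first considered for cliques. It is easy to see
that $M_{K_3}(n)=\ceil{\log_2(n-1)}$. Bollob\'as, Przykucki, Riordan and
Sahasrabudhe \cite{BPRS} and Matzke \cite{Mat} independently proved that
$M_{K_4}(n)=n-3$, and Balogh, Kronenberg, Pokrovskiy and Szab\'o \cite{BKPS}
showed that the running time can be quadratic for cliques of order at least six.
We refer to the survey \cite{survey} for other graphs $H$.

\subsection{The cycle bootstrap percolation process}
Our purpose is to give a simpler proof of the main theorem of Fabian, Morris and
Szab\'o \cite{FMS}.

\begin{thm}[\cite{FMS}]\label{thm:main}
For each $k\geq 3$ and all sufficiently large $n$ we have $M_{C_k}(n)=r$, where
\begin{equation}\label{eq:r}
r:=\begin{cases}
\ceil*{\log_{k-1}(n+k^2-4k+2)} & \text{for odd } k,\\
\ceil*{\log_{k-1}(2n+k^2-5k)} & \text{for even } k.
\end{cases}
\end{equation}
\end{thm}

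The proof in \cite{FMS}, which is the only one we know of, follows the edges of
the process through all of its steps. We work instead with walks in $G_1$, and
this shortens each of its three long parts. The lower bound for even $k$, there
based on three inductive lemmas, becomes a distance estimate. The analysis of
paths by iterated sumsets is replaced by one path in $G_1$. Finally, the upper
bound for non-bipartite graphs, there divided into two regimes with a further
induction for the critical one, follows from one construction.

We keep several ingredients of \cite{FMS}: the two extremal graphs, the semigroup
generated by $k-2$ and $k$, the use of shortest odd walks, and the use of residues
modulo $k-1$ to keep vertices apart. Further credit is given below, with the
numbering of the arXiv version of \cite{FMS}. No result of that paper is assumed.
Its second theorem, on disjoint unions of cycles, is not treated here.

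\subsection*{Organisation}
Sections \ref{sec:notation} and \ref{sec:process} contain notation and two general
lemmas. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to a lower and an
upper bound, which are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Notation and Preliminaries}\label{sec:notation}
Fix $k\geq 3$ and put
\[ q:=k-1. \]
Throughout, $(G_i)_{i\geq0}$ is the $C_k$-process on $G$, so $G_{i+1}$ arises from
$G_i$ by joining the ends of all paths of length $q$. We call $i$ the \emph{time}.
The number $r$ is given by \eqref{eq:r}, and we take $n$ so large that $r>2k^2$
(see Remark \ref{rem:range} for a better range).

\subsection*{Walks}
The length of a walk is its number of edges, and a path is a walk with no repeated
vertex. A walk is \emph{admissible} if its length is odd or $k$ is odd. A graph is
\emph{active} if it is connected, has more than $k$ vertices and contains a path
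of length $q$.

\subsection*{Frobenius numbers}
The only result that we quote is Sylvester's theorem (see \cite{RA}): for coprime
positive integers $a$ and $b$, the largest integer that is not a non-negative
integer combination of $a$ and $b$ is $(a-1)(b-1)-1$. Let
\[
S:=\{\alpha(k-2)+\beta k:\alpha,\beta\in\mathbb Z_{\geq0}\},\qquad
c:=\begin{cases}(k-1)(k-3)&\text{for odd }k,\\
(k-2)(k-4)/2&\text{for even }k.\end{cases}
\]
For odd $k$, the set $S$ contains all integers that are at least $c$, but not
$c-1=k^2-4k+2$. For even $k$, it consists of even integers and contains all those
that are at least $c$. In both cases $S$ is closed under addition and contains
$2q=(k-2)+k$.

\section{The cycle process}\label{sec:process}
Our first lemma adds a congruence to the distance bounds of
\cite[Lemma 4.1]{FMS}.

\begin{lem}\label{lem:scale}
Let $s,t\geq0$ and $h\geq1$ be integers.
\begin{enumerate}[label=\upshape(\alph*)]
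\item The ends of any edge of $G_{s+t}$ are joined in $G_s$ by a walk of length
$N\leq q^t$ with $N\equiv1\pmod{k-2}$.
\item Let $P\subseteq G_s$ be a path of length $N$, where $h\leq N\leq hq^t$ and
$N\equiv h\pmod{k-2}$. Then $G_{s+t}$ contains a path of length $h$ that has the
same ends as $P$ and uses only vertices of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $q\equiv1\pmod{k-2}$. Each edge of $G_{i+1}$ can be replaced by a path
of length $1$ or $q$ in $G_i$, and doing so $t$ times gives (a).

Part (b) is trivial for $t=0$. For $t\geq1$, induction gives such a path of length
$\min\{N,hq\}$ in $G_{s+t-1}$. This length equals $h+j(k-2)$ for some
$0\leq j\leq h$. Cut the path into $j$ subpaths of length $q$ and $h-j$ single
edges. The ends of each piece are adjacent in $G_{s+t}$.
\end{proof}

The second lemma is a crude bound that takes care of short walks. It is a timed
version of the argument in \cite[Lemmas 3.4 and 3.5]{FMS}.

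\begin{lem}\label{lem:crude}
If distinct vertices $x,y$ of an active graph $G$ are joined by an admissible walk
$W$ of length $L$, then $xy\in E(G_{L+3k})$.
\end{lem}

\begin{proof}
A \emph{core} is a clique of order at least $k$ if $k$ is odd, and a complete
bipartite subgraph with both parts of size at least $k/2$ if $k$ is even. We find
a core near $x$ and then let it absorb $W$.

Some path of length $q$ in $G$ comes within distance $q$ of $x$. Indeed, if a
vertex has distance $q$ from $x$ we take a shortest path to it, and otherwise any
path of length $q$ will do. At time $1$ this path closes to a cycle
$C=v_0\dots v_{k-1}$, with indices taken modulo $k$. We may assume that $v_0$ has
a neighbour $z\notin V(C)$.

The path $zv_jv_{j-1}\dots v_{j+2}$ shows that if $z$ is adjacent to $v_j$, then it
is adjacent to $v_{j+2}$ one step later. So at time $k$ it is adjacent to $v_{2i}$
for all integers $i$. For any odd integer $j$ we can now exchange $v_j$ for $z$ on
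$C$, and repeat the argument with the new cycle and the outside vertex $v_j$,
starting from its neighbour $v_{j+1}$. At time $2k-1$, therefore, $v_j$ is
adjacent to every $v_{2i}\neq v_j$. Hence $V(C)$ spans a core.

Two distinct vertices of a core, in the same part if $k$ is even, are joined
inside it by a path of length $k-2$. Thus an outside vertex with a neighbour in
the core can be added to the core one step later. Adding vertices one at a time,
first along a shortest path from $C$ to $x$ and then along $W$, we obtain a core
containing $V(W)$ by time $2k-1+q+L=L+3k-2$.

We are done unless $k$ is even and $x,y$ lie in the same part. In that case, as
$L$ is odd, some edge $uu'$ of $W$ lies inside a part. Any two vertices $w,w'$ of
the other part are the ends of a path $wuu'\dots w'$ of length $q$ which
alternates between the parts from $u'$ onwards. So the other part is a clique
after one step, and for the same reason both parts are cliques after two.
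\end{proof}

\section{Proof outline}\label{sec:outline}
Lemma \ref{lem:scale} with $s=1$ says that a pair is adjacent at time $t$ only if
$G_1$ joins it by a walk of length at most $q^{t-1}$ and congruent to $1$ modulo
$k-2$, and that a path of such a length suffices. Along a path of $G$, an edge of
$G_1$ advances by $q$, $1$, $-1$ or $-q$. It thus falls short of $q$ by $0$,
$k-2$, $k$ or $2q$, and this is the source of the semigroup $S$. These two
observations lead to the following statements.

\begin{thm}[Upper bound part]\label{thm:upper}
Let $G$ be an active graph on at most $n$ vertices. If distinct vertices $x,y$ are
joined by an admissible walk in $G$, then $xy\in E(G_r)$.
\end{thm}

\begin{thm}[Lower bound part]\label{thm:lower}
There is an active graph $G$ on at most $n$ vertices with distinct vertices $x,y$
that are joined by an admissible walk and satisfy $xy\notin E(G_{r-1})$.
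\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The process never joins two components, so it runs on each of them separately. A
component with no path of length $q$ never changes, and one with at most $k$
vertices has stabilised by time $\binom k2\leq r$. Every other component is
active. By Lemma \ref{lem:scale}(a) with $s=0$, every edge that ever appears in it
joins the ends of an admissible walk of $G$, and so is present at time $r$ by
Theorem \ref{thm:upper}. Hence $M_{C_k}(n)\leq r$. In the graph of
Theorem \ref{thm:lower}, the edge $xy$ appears exactly at time $r$. Adding isolated
vertices, we get $M_{C_k}(n)\geq r$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We prove Theorem \ref{thm:lower} using the two graphs of \cite{FMS}. In each case
we suppose that $xy\in E(G_{r-1})$. Lemma \ref{lem:scale}(a) then gives an
$xy$-walk $W$ in $G_1$ whose length $N$ satisfies
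\begin{equation}\label{eq:N}
N\leq q^{r-2}\qquad\text{and}\qquad N\equiv1\pmod{k-2}.
\end{equation}

\subsection*{Odd cycles}
This case is in essence \cite[Lemma 5.1]{FMS}. Let $d:=q^{r-1}-(c-1)$, so that
$k\leq d<n$ by \eqref{eq:r}. Let $G$ be the path $0,1,\dots,d$, with $x=0$ and
$y=d$. The increments $\delta_1,\dots,\delta_N$ of $W$ lie in $\{\pm1,\pm q\}$, so
$q-\delta_i\in S$ for all $i$. By \eqref{eq:N}, $q^{r-2}-N$ is a non-negative
multiple of $k-2$. Therefore
\[
c-1=q^{r-1}-d=q(q^{r-2}-N)+\sum_{i=1}^N(q-\delta_i)\in S,
\]
which is a contradiction.

\subsection*{Even cycles}
Define the integer $\ell>q$ by
\[ 2\ell+1=q^{r-1}-q(q-3). \]
Let $G$ consist of a path $v_0v_1\dots v_\ell$, a vertex $w_0$ adjacent to $v_0$
and $v_1$, and a vertex $w_\ell$ adjacent to $v_{\ell-1}$. It has $\ell+3\leq n$
vertices, because $2(\ell+3)=q^{r-1}-(k^2-5k)+1\leq2n$ by \eqref{eq:r}. The
vertices $x=v_\ell$ and $y=w_\ell$ are joined by a walk of length $2\ell+1$ that
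goes round the triangle.

Call the index of a vertex its \emph{level}. The level is strictly monotone along
every path of length $q\geq3$ in $G$, except for $w_0v_0v_1\dots v_{q-1}$ and
$v_0w_0v_1\dots v_{q-1}$. So each edge of $G_1$ changes the level by $1$ or $q$,
apart from the three \emph{exceptional} edges $v_0w_0$, $v_0v_{q-1}$ and
$w_0v_{q-1}$. Since $1$, $q$ and $N$ are odd and $x,y$ have the same level, $W$
uses an exceptional edge. In particular it visits level $0$.

Suppose that $W$ first reaches level $0$ after $N_1$ edges. Only the last of these
can be exceptional, in which case it descends by $q-1$. Hence one of $\ell$ and
$\ell+1$ equals $\alpha q+\beta$ for some integers $\alpha,\beta$ with
$|\alpha|+|\beta|\leq N_1$. As $q$ divides $2\ell+1$, it divides one of the odd
numbers $2\beta\pm1$, and so $|\beta|\geq(q-1)/2$. It follows that
\[
qN_1\geq(\alpha q+\beta)+(q-1)|\beta|\geq\ell+(q-1)^2/2 .
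\]
The same bound holds for the part of $W$ after its last visit to level $0$. Adding
the two bounds gives $qN\geq2\ell+(q-1)^2=q^{r-1}+q$, contrary to \eqref{eq:N}.
\qed

\section{Upper bounds}\label{sec:upper}
In this section $G$ is an active graph on at most $n$ vertices.

\subsection{A result on paths}
The path built in the next proof has the same shape as one used for the second
step of the process in \cite[Lemma 6.4]{FMS}. With many long edges in the middle,
it serves for all steps at once.

\begin{prop}\label{prop:path}
Let $t\geq2k^2$. If $G$ contains an $xy$-path of length $d\geq1$ and $q^t-d\in S$,
then $xy\in E(G_t)$.
\end{prop}

\begin{proof}
The path is admissible, because $S$ consists of even numbers when $k$ is even. If
$d<2q^2$, then $d+3k\leq t$ and Lemma \ref{lem:crude} applies. So let $d\geq2q^2$,
and label the vertices of the path $0,1,\dots,d$.

Take the least integer $N\equiv1\pmod{k-2}$ with $qN-d\in S$. Then
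$2q\leq N\leq q^{t-1}$. Write $qN-d=\alpha(k-2)+\beta k$ with integers
$\alpha,\beta\geq0$. Both $\alpha$ and $\beta$ are less than $q$, since otherwise
we could subtract $q(k-2)$ and stay in $S$, against the choice of $N$. Thus
$\gamma:=N-\alpha-\beta\geq2$, and $d=\gamma q+\alpha-\beta$.

Starting at $0$, make one move of $+q$, then $\beta$ moves of $-1$, then
$\gamma-1$ moves of $+q$, and finally $\alpha$ moves of $+1$. The positions are
$0,q,q-1,\dots,q-\beta$, where $q-\beta>0$, followed by an increasing sequence
from $2q-\beta>q$ to $d$. They form an $xy$-path of length $N$ in $G_1$, and
Lemma \ref{lem:scale}(b) with $h=1$ gives $xy\in E(G_t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Let $W=u_0\dots u_L$ be a shortest admissible walk from $x$ to $y$ in $G$. If $k$
is odd, then $W$ is a path and $L\leq n-1\leq q^r-c$ by \eqref{eq:r}. If $k$ is
even, then \eqref{eq:r} gives
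\begin{equation}\label{eq:n}
n\leq q^r/2+2,
\end{equation}
so again $L\leq q^r-c$ whenever $W$ is a path. In these cases $q^r-L\in S$, and
Proposition \ref{prop:path} finishes the proof. If $L<2q^2$ we use
Lemma \ref{lem:crude}. From now on, therefore, \emph{$k$ is even, $W$ is not a
path, and $L\geq2q^2$}.

We first show that $W$ meets itself only in pairs of positions that are symmetric
about one edge, as in \cite[Claim 6.7]{FMS}. The bound on $L$ below is a relative
of the known bound $2n-4$ on the exponent of a connected non-bipartite graph
\cite{LMWZ}.

\begin{clm}\label{clm:fold}
After possibly reversing $W$ and exchanging $x$ and $y$, there is an integer
$m\geq1$ with $2m+1\leq L$ such that
\begin{equation}\label{eq:fold}
u_i=u_j\ \text{ and }\ i\neq j\quad\Longrightarrow\quad i+j=2m+1.
\end{equation}
Moreover, $u_0\dots u_{m+1}$ and $u_m\dots u_L$ are paths, $L-m\leq n-1$ and
$L\leq2n-5$.
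\end{clm}

\begin{proof}
If $u_i=u_j$ with $i<j$, then $j-i$ is odd, or we could cut out the subwalk between
them. Suppose that also $u_{i'}=u_{j'}$ with $i'<j'$. The subwalk between
positions $i$ and $j'$ and the one between positions $j$ and $i'$ have the same
ends and the same parity. Either could replace the other in $W$, so
$|j'-i|=|i'-j|$ by minimality. Since $j'-i>i'-j$, this forces $j'-i=j-i'$, that is,
$i+j=i'+j'$. Call this common odd sum $2m+1$. Then $m\geq1$ as $u_0\neq u_1$, and
reversing $W$ if necessary ensures that $2m+1\leq L$.

By \eqref{eq:fold} and $u_m\neq u_{m+1}$, the two stated subwalks are paths. In
particular $n\geq L-m+1$, which gives $2n\geq L+5$ if $2m+1\leq L-2$. If $2m+1=L$,
then \eqref{eq:fold} and $x\neq y$ show that $u_0$ does not lie on $u_m\dots u_L$.
Then $n\geq L-m+2$, and again $2n\geq L+5$.
\end{proof}

By \eqref{eq:r} we now have $L\leq q^r-(k^2-5k+5)$. Here $L$ is odd and the right
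side is even, so
\begin{equation}\label{eq:L}
L\leq q^r-(k-2)(k-3)=qQ-2c-(k-2),\qquad\text{where } Q:=q^{r-1}.
\end{equation}
We shall build an $xy$-path of length $q$ in $G_{r-1}$ from an edge $xu_a$, a path
of length $k-3$ from $u_a$ to $u_b$, and an edge $u_by$. Note that
$Q/2\geq q^2+c$, as $r$ is large.

\subsection*{The first edge}
We choose an odd integer $a$ with $1\leq a\leq m+1$ such that
\begin{enumerate}[label=(\roman*)]
\item $Q-a\in S$;
\item modulo $q$, the number $a$ is congruent to $m$ or $m+1$, but not to $2m+1$;
\item $a>m-2q$ or $a\geq Q-c-(k-2)$.
\end{enumerate}
If $q$ divides $m$ or $m+1$, let $a$ be the largest odd multiple of $q$ that is at
most $\min\{m+1,Q\}$. It is positive because $m\geq1$ forces $m+1\geq q$. Then
$Q-a$ is a multiple of $2q$, we have $2m+1\equiv\pm1\pmod q$, and either $a>m-2q$
or $a=Q$. So (i)--(iii) hold.

Otherwise let $a$ be the largest odd integer that is at most $\min\{m+1,Q-c\}$ and
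congruent to $m$ or $m+1$ modulo $q$. Then (i) and (ii) hold. The odd integers in
these two classes include one of $m$ and $m+1$, and the gaps between them are
alternately $k-2$ and $k$. As $Q-c$ is odd, either $a\in\{m,m+1\}$ or
$a\geq Q-c-(k-2)$. So $a$ is positive and (iii) holds.

Since $u_0\dots u_a$ is a path, (i) and Proposition \ref{prop:path} give
$xu_a\in E(G_{r-1})$.

\subsection*{The middle part}
Let $N$ be the largest integer with
\[
N\equiv k-3\pmod{k-2},\qquad N\leq(k-3)q^{r-2},\qquad b:=a+qN<L.
\]
The value $k-3$ meets these conditions, because $a\leq(L+1)/2$ and $q^2\leq L/2$.
So $N\geq k-3$. Consider the sequence
\[ P:=u_a\,u_{a+q}\,u_{a+2q}\dots u_b . \]
By (ii), the subwalk of $W$ between two consecutive terms lies within
$u_0\dots u_{m+1}$ or within $u_m\dots u_L$. It is therefore a path, and $P$ is a
walk in $G_1$.

Next we apply \eqref{eq:fold}. The sum of two indices on $P$ is congruent to $2m$
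or $2m+2$ modulo $q$, so $P$ is a path. No index on $P$ equals $2m+1$, by (ii), so
$P$ avoids $x=u_0$. Every index $j$ on $P$ has $j+L>2m+1$, so $P$ avoids $y=u_L$.
Lemma \ref{lem:scale}(b) now turns $P$ into a path of length $k-3$ from $u_a$ to
$u_b$ in $G_{r-1}$ that avoids $x$ and $y$.

\subsection*{The last edge}
We claim that
\begin{equation}\label{eq:last}
L-b\leq Q-c\qquad\text{and}\qquad b\geq L/2 .
\end{equation}
If $N<(k-3)q^{r-2}$, then the maximality of $N$ gives $L-b\leq q(k-2)<q^2$, and
both inequalities follow. Otherwise $b=a+(q-2)Q$, and we use (iii). If
$a\geq Q-c-(k-2)$, then $L-b\leq Q-c$ by \eqref{eq:L}. If $a>m-2q$, then
$L-m\leq n-1$, \eqref{eq:n} and $q\geq3$ give
\[
L-b<n-1+2q-(q-2)Q\leq Q/2+2q+1\leq Q-c .
\]
Either way $b\geq Q\geq L-b$, which proves \eqref{eq:last}.

As $b\geq L/2>m$, the walk $u_b\dots u_L$ is a path. Its length $L-b$ is odd, since
$L$, $a$, $q$ and $N$ are all odd. So $Q-(L-b)\in S$ by \eqref{eq:last}, and
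Proposition \ref{prop:path} gives $u_by\in E(G_{r-1})$.

The three parts together form an $xy$-path of length $k-1$ in $G_{r-1}$. Hence
$xy\in E(G_r)$, which completes the proof of Theorem \ref{thm:upper}, and with it
that of Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:range}
The assumption $r>2k^2$ can be relaxed to $r\geq\max\{7k,\binom k2\}$, in line
with the threshold of about $k^{\binom k2}$ for $n$ indicated in
\cite[Remark 1.3]{FMS}. Indeed, Lemma \ref{lem:crude} was applied only to walks of
length less than $2q^2$ that consist of at most two paths. Shortcutting subpaths of
length $q$ turns such a walk into an admissible walk of length less than $4q$ in
$G_1$. Applying the lemma to $G_1$ then joins its ends by time $1+4q+3k=7k-3$. All
other requirements on $r$ in the proof follow from $r\geq\max\{7k,\binom k2\}$.
\end{rem}

\end{document}
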